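\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bbS{\mathbb{S}}
\def\e{\varepsilon}
\def\pS{p_{\rm S}}
\def\pJL{p_{\rm JL}}
\def\pc{p_{\rm c}}

\begin{document}

\title[Emden-Fowler equation above the Joseph-Lundgren exponent]
{The Emden-Fowler equation on a spherical cap\\ above the Joseph-Lundgren exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bifurcation diagram of the positive radial Dirichlet solutions of
$\Delta_{\bbS^N}U+U^p=0$ on geodesic balls of $\bbS^N$, $N\ge 11$, when $p$ is at least the
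Joseph-Lundgren exponent $\pJL$. Kosaka and Miyamoto conjectured that the diagram is then a
monotone curve. We show that the conjecture is false in every dimension $N\ge 11$.
For each $p\ge\pJL$ the curve has finitely many turning points, and it is monotone if and
only if the singular solution has radial Morse index one. This condition fails for $p$ near
$\pJL$ and holds for large $p$. If $N$ is large, then it holds exactly for $p\ge\pc$, where
the new exponent satisfies $N(\pc-1)\to 32/7$, whereas $N(\pJL-1)\to4$.
The number of turning points at $p=\pJL$ tends to infinity with $N$.
\end{abstract}

\maketitle

\section{Introduction and Main results}
Let $S_\Theta$ be a geodesic ball of radius $\Theta\in(0,\pi)$ in the unit sphere $\bbS^N$,
$N\ge3$, and let $p>1$. The subject of this paper is the set of radial solutions of
\begin{equation}\label{EF}
\begin{cases}
\Delta_{\bbS^N}U+U^p=0,\quad U>0 & \textrm{in}\ S_\Theta,\\
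U=0 & \textrm{on}\ \partial S_\Theta.
\end{cases}
\end{equation}
Let $U(\theta,\Gamma)$ solve
\begin{equation}\label{IVP}
U''+(N-1)\cot\theta\,U'+|U|^{p-1}U=0,\qquad U(0)=\Gamma>0,\quad U'(0)=0,
\end{equation}
and let $\Theta(\Gamma)$ be its first zero. The regular radial solutions of (\ref{EF})
correspond to the points of the curve $\{(\Theta(\Gamma),\Gamma)\}$. By a turning point we
mean a local extremum of $\Theta(\Gamma)$. Two exponents are known to affect this curve:
\[
\pS:=\frac{N+2}{N-2},\qquad
\pJL:=1+\frac{4}{N-4-2\sqrt{N-1}}\ \ (N\ge11),\qquad \pJL:=\infty\ \ (N\le10).
\]
For $p\le\pS$ the function $\Theta(\Gamma)$ is strictly decreasing; see \cite{BP99,SW13} and
\cite[Proposition~1.2]{KM19}. The case $p>\pS$ was treated by Kosaka-Miyamoto~\cite{KM19}.
They constructed a singular solution $U^*$ on a cap $S_{\Theta^*}$ and proved that
$\Theta(\Gamma)\to\Theta^*$ as $\Gamma\to\infty$, with infinitely many oscillations around
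$\Theta^*$ if $p<\pJL$. For the remaining exponents they proposed the following:
\begin{conjecture}[{\cite[Conjecture~1.1]{KM19}}]\label{Conj}
For $N\ge11$ and $p\ge\pJL$, the function $\Theta(\Gamma)$ decreases strictly, so that regular
radial solutions exist only for $\Theta>\Theta^*$.
\end{conjecture}

The analogous statement for $\Delta u+\lambda(1+u)^p=0$ in a Euclidean ball is a theorem of
Joseph-Lundgren~\cite{JL73}. For such Gel'fand problems Brezis-V\'azquez~\cite{BV97}
characterized the monotone case by the stability of the singular solution; see \cite{KuM26}
for a recent development. Miyamoto~\cite{Mi14} and Kumagai~\cite{K23} gave Euclidean examples
with a finite positive number of turning points, and it was conjectured in \cite{Mi14} that
this number is determined by the Morse index of the singular solution. Kumagai~\cite{K25}
showed that the growth rate alone does not decide whether the number is finite. The work
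closest to ours is that of Guo-Wei~\cite{GW11} on $\Delta u+\lambda u+u^p=0$ in a ball. They
proved that the Morse index is finite for $p\ge\pJL$, and that it is one if $N\ge12$ and $p$
is large. To the best of our knowledge, Conjecture~\ref{Conj} has remained open.

By $m^*$ we denote the radial Morse index of $U^*$, i.e., the maximal dimension of a subspace
of $C_c^\infty(0,\Theta^*)$ on which
\begin{equation}\label{form}
\int_0^{\Theta^*}\left((w')^2-p(U^*)^{p-1}w^2\right)\sin^{N-1}\theta\,d\theta
\end{equation}
is negative definite.

\begin{maintheorem}[All dimensions]\label{A}
Suppose that $N\ge11$ and $p\ge\pJL$. Then $1\le m^*<\infty$, and the following hold:\\
(i) $\Theta(\Gamma)$ has finitely many critical points. There are $c\neq0$, $\nu>0$ and an
integer $i\ge0$ such that
$\Theta(\Gamma)-\Theta^*=c(\log\Gamma)^i\Gamma^{-\nu}(1+o(1))$ as $\Gamma\to\infty$.\\
(ii) $\Theta(\Gamma)-\Theta^*$ changes sign at least $m^*-1$ times. Hence there are at least
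$m^*-1$ turning points.\\
(iii) The following are equivalent: (a) $m^*=1$; (b) $\Theta(\Gamma)$ is strictly decreasing;
(c) (\ref{EF}) has no regular radial solution for $\Theta\le\Theta^*$.\\
(iv) There is $p_1=p_1(N)>\pJL$ such that $m^*\ge2$ for $\pJL\le p<p_1$. In particular, both
assertions of Conjecture~\ref{Conj} are false for every $N\ge11$.\\
(v) There is $p_2=p_2(N)<\infty$ such that $m^*=1$ for $p>p_2$. When $N\ge12$, it suffices that
\begin{equation}\label{explicit}
\frac{p}{p-1}\left(\frac{N-2}{2}-\frac1{p-1}\right)<\frac{N(N-4)(N+2)}{(N+4)^2}.
\end{equation}
\end{maintheorem}
\noindent
Part (i) does not require $U^*$ to be nondegenerate. In large dimensions we find the exact
range in which the conjectured picture is correct.

\begin{maintheorem}[Large dimensions]\label{B}
(i) There is $N_0$ such that each $N\ge N_0$ has an exponent $\pc=\pc(N)\in(\pJL,\infty)$ with
the following property: For $p>\pS$, $\Theta(\Gamma)$ is strictly decreasing if and only if
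$p\ge\pc$. Moreover,
\[
\lim_{N\to\infty}N(\pc-1)=\frac{32}{7}.
\]
(ii) Suppose that $N\to\infty$, $p\ge\pJL$ and $N(p-1)\to\ell\in[4,\frac{32}7)$. Then
\[
\liminf m^*\ge\frac{2}{1-\sqrt{32/\ell-7}},
\]
where the right-hand side is $\infty$ for $\ell=4$. In particular, the number of turning
points at $p=\pJL$ tends to $\infty$.
\end{maintheorem}

Together with \cite[Theorem~A]{KM19}, these theorems classify the supercritical diagrams.
\begin{maincorollary}\label{C}
Suppose that $N\ge N_0$.\\
(i) If $\pS<p<\pJL$, then there are infinitely many turning points.\\
(ii) If $\pJL\le p<\pc$, then the number of turning points is finite and positive. Problem
(\ref{EF}) has at least two regular radial solutions for some $\Theta<\Theta^*$, and the
number of such solutions is bounded independently of $\Theta$.\\
(iii) If $p\ge\pc$, then (\ref{EF}) has exactly one regular radial solution for
$\Theta\in(\Theta^*,\pi)$ and none for $\Theta\le\Theta^*$.
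\end{maincorollary}

Two questions are not settled here. Our $N_0$ is not explicit, and for $11\le N<N_0$ we do not
prove that one can take $p_1=p_2$. When $m^*\ge2$, we do not determine the exact number of
turning points.

We now describe the method. Every solution of (\ref{EF}) is unstable, so the comparison
arguments for minimal solutions behind \cite{BV97} do not apply. We take $-\log U$, up to an
affine change, as the time variable. The linearized equation then has a single variable
coefficient $q=U^{p+1}/((p-1)U'^2)$. We show that the value of $q$ at the first critical point
of $U_\Gamma/U$ increases with $\Gamma$. Thus the second negative eigenvalue, once it has
appeared, persists up to the singular solution. A similar monotonicity in $p$ gives the
uniqueness of $\pc$. The finiteness in Theorem~\ref{A}~(i) is proved by the method of Dulac
and Ilyashenko for limit cycles \cite{I91}. As $N\to\infty$ the equation becomes a slow-fast
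system, and at $N(p-1)=32/7$ a folded node turns into a folded focus in the sense of
\cite{SzW01}. This explains the constant, although we use no result of that theory.

The paper has seven sections. Section~2 contains known results and the basic equations.
In Section~3 we relate the shape of the curve to $m^*$, and in Section~4 we estimate $m^*$.
The proof of Theorem~\ref{A} is completed in Section~5. In Section~6 we study the limit
$N\to\infty$. Theorem~\ref{B} and Corollary~\ref{C} are proved in Section~7.

\section{Known results and basic equations}
From now on $N\ge11$ and $p\ge\pJL$. We put
\[
n:=N-1,\quad \beta:=\frac1{p-1},\quad b:=\beta+\frac12,\quad q_*:=\frac n2-b,\quad
\xi:=\sin^2\frac\theta2 .
\]
On radial functions,
$\Delta:=\Delta_{\bbS^N}=\xi(1-\xi)\partial_\xi^2+\frac N2(1-2\xi)\partial_\xi$.
The condition $p\ge\pJL$ means $q_*-\beta\ge2\sqrt{q_*}$. Hence the roots of
\[
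\lambda^2-(q_*-\beta)\lambda+q_*=0
\]
satisfy $1<\lambda_-\le\lambda_+$, and they coincide only if $p=\pJL$.

\begin{proposition}[{\cite[Theorems~A and C, Proposition~2.1, Sections~4 and 5]{KM19}}]\label{KM}
\ \\
(i) $0<\Theta(\Gamma)<\pi$ and $U'<0$ on $(0,\Theta(\Gamma)]$. For small $\Gamma$,
$\Theta'(\Gamma)<0$, and $\Theta(\Gamma)\to\pi$ as $\Gamma\downarrow0$.\\
(ii) $(U^*)'<0$ on $(0,\Theta^*]$. As $\theta\downarrow0$, $U=U^*$ satisfies
\begin{equation}\label{asy}
(p-1)\theta^2U^{p-1}\to4q_*,\qquad -(p-1)\theta U'/U\to2 .
\end{equation}
(iii) As $\Gamma\to\infty$, $\Theta(\Gamma)\to\Theta^*$ and $U(\,\cdot\,,\Gamma)\to U^*$ in
$C^2_{loc}(0,\Theta^*]$.\\
(iv) The regular positive radial solutions of $\Delta_{\R^N}U+U^p=0$ satisfy (\ref{asy}) as
$\theta=|x|\to\infty$.
\end{proposition}

Near its zero we can use $U$ as the independent variable. The resulting system for
$(\theta,U')$ is continuous in $U\ge0$ and analytic in the unknowns. Hence the zero depends
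analytically on Cauchy data, and $\Theta(\Gamma)$ is real analytic.

Let $U$ be $U(\,\cdot\,,\Gamma)$ or $U^*$, and let $\Theta$ be its first zero. On $(0,\Theta)$
the positive functions $W:=(p-1)U^{p-1}$ and $K:=-W'/W$ satisfy
$K'=W+\beta K^2-nK\cot\theta$. For $X:=K\sin\theta$ and $V:=W\sin^2\theta$ we have
\begin{equation}\label{XV}
\begin{cases}
2\xi(1-\xi)X_\xi=V+\beta X^2-(n-1)(1-2\xi)X,\\
2\xi(1-\xi)V_\xi=V(2-4\xi-X).
\end{cases}
\end{equation}
In the time $\log\xi$, the equilibrium $(\xi,X,V)=(0,2,4q_*)$ has the eigenvalues $1$,
$-\lambda_-$, $-\lambda_+$. By (\ref{asy}), $U^*$ corresponds to its unstable manifold.
Therefore $X$ and $V$ are, for $U^*$, analytic in $(\xi,\beta)$ up to $\xi=0$, and
\begin{equation}\label{exp}
X=2+4j\xi+O(\xi^2),\quad \frac V{X^2}=q_*-(2+6j)q_*\xi+O(\xi^2),\quad
j:=\frac{\beta}{n-3\beta}>0 .
\end{equation}

Our time variable is $t:=-\log W$. A dot means $d/dt=K^{-1}d/d\theta$. Let
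\[
q:=\frac W{K^2},\quad r:=\frac{n\cot\theta}{K},\quad Y:=\frac n{X^2},\quad
\e:=\frac n{K^2}=Y-\frac{r^2}n,\quad g:=b+q-r .
\]
Then $r^2=nY\cos^2\theta$, $\dot K=(g-\frac12)K$, and
\begin{gather}
\dot q=-2gq,\qquad \dot r=-Y-r\left(g-\frac12\right),\qquad
\dot Y=Y\left(1-2g-\frac{2r}n\right),\label{sys}\\
\dot g=Y-\frac{b+q}2-g(q-\beta-1+g).\label{gdot}
\end{gather}
Since $q=U^{p+1}/((p-1)U'^2)$, we have $q\to0$ as $\theta\uparrow\Theta$. As
$\theta\downarrow0$, a regular solution has $q,r,g\asymp\theta^{-2}$ and
$Y\asymp\theta^{-4}$, because $r/q\to n/N$. For $U^*$ we have $(q,r,Y)\to(q_*,n/2,n/4)$ and
$g\sim(1+3j)\xi$.

A function $w=Uh$ solves $\Delta w+pU^{p-1}w=0$ if and only if
\begin{equation}\label{L}
\mathcal Lh:=h''+(n\cot\theta-2\beta K)h'+Wh=0 .
\end{equation}
Equivalently,
\begin{equation}\label{lin}
\dot h=-y,\qquad \dot y=q(h-y)+\beta y .
\end{equation}
Let $\varrho_0:=U^2\sin^n\theta$ and $\varrho:=K\varrho_0$. Then
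$\dot\varrho=(q-\beta)\varrho$, and (\ref{form}) equals $\int(\dot h^2-qh^2)\varrho\,dt$.
Where $y\ne0$, the quotient $T:=h/y$ satisfies
\begin{equation}\label{Ric}
\dot T=-1-\beta T+qT(1-T).
\end{equation}

We single out one solution of (\ref{lin}). For a regular $U$ let $\gamma:=\log W(0)$,
$h:=\partial_\gamma\log W$ and $y=\partial_\gamma\log K$. These are smooth up to $\theta=0$,
where $h=y=1$ and $\varrho\asymp\theta^{n+1}$. For $U^*$ let $h=\xi^{-\lambda_-}(1+O(\xi))$ be
the Frobenius solution. Then $y/h$ is analytic at $\xi=0$ with value $\lambda_-$, and
$\varrho\asymp\xi^{\lambda_-+\lambda_+}$. This $h$ is the principal solution at $0$. By Sturm's
theory (see \cite[Chapter~XI]{H64}), $m^*$ is the number of its zeros in $(0,\Theta^*)$, which
is finite.

Let $\theta_1$ be the first zero of $y$, with $\theta_1:=\Theta$ if there is none. We put
$I:=(0,\theta_1]\cap(0,\Theta)$.

\begin{lemma}\label{sturm}
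The function $h$ has exactly one zero $\theta_0$ in $I$, and $y>h$ on $I$. It has a second zero
in $(0,\Theta)$ if and only if $\theta_1<\Theta$. In particular, $m^*\ge1$, and $m^*=1$ if and
only if $\theta_1=\Theta^*$ for $U^*$.
\end{lemma}
\begin{proof}
We have $(\varrho_0h')'=-\varrho_0Wh$, and $1/\varrho_0$ is not integrable at $\Theta$. Hence
every point where $h\ne0$ and $hh'\le0$ is followed by a zero of $h$. This applies to small
$\theta$, and to $\theta_1$ if $\theta_1<\Theta$. In the latter case $qh=\dot y<0$ at
$\theta_1$. Since $h$ decreases on $I$, the assertions on zeros follow. The inequality $y>h$
follows from $\frac d{dt}(y-h)=-q(y-h)+(1+\beta)y$ and the behavior at $\theta=0$.
\end{proof}

\section{Turning points and the Morse index}
On $I$ we define
\[
v:=y-\frac h2>0,\qquad \Phi:=-v-gh,\qquad \Psi:=vY+\frac r2\Phi,\qquad
\mathcal Q:=h\dot y+y^2 .
\]
Direct calculation from (\ref{sys}) and (\ref{lin}) gives
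\begin{gather}
\dot\Psi=\kappa\Psi-\e\Phi,\qquad g\dot\Phi-\dot g\Phi=\Psi,\qquad
\kappa:=1-2g-\frac{2r}n+\beta-q,\label{PsiPhi}\\
\frac d{dt}(\varrho\mathcal Q)=2gq\varrho\,h(y-h).\label{Q}
\end{gather}
Note that $\varrho/Y$ is an integrating factor for the first equation.

\begin{lemma}\label{gpos}
For both the regular and the singular solutions, the following hold on $I$:\\
(i) $\Psi>0$ at every point where $\theta\le\pi/2$.\\
(ii) $g>0$ and $\mathcal Q>0$. Moreover, $\Psi>0$ at every point where $\Phi\le0$.\\
(iii) $q>q_*-\frac n2\sin^2\theta$ at every point where $\theta<\pi/2$ and $h\ge0$.
\end{lemma}
\begin{proof}
For $\theta<\pi/2$ we substitute $\Phi=2(\Psi-vY)/r$ into (\ref{PsiPhi}) and obtain
\begin{equation}\label{north}
\frac d{dt}\left(\frac{\varrho\Psi}{Y\cos^2\theta}\right)
=\frac{2\varrho\e v}{r\cos^2\theta}>0 .
\end{equation}
Since $\varrho\Psi/Y\to0$ as $\theta\downarrow0$, and $\Psi=vY$ at $\theta=\pi/2$, (i) holds.

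We have $g>0$ near $0$, and also for $\theta\ge\pi/2$, where $r\le0$. At a first zero of $g$
we would have $v\dot g=\Psi>0$, which is impossible. By (\ref{Q}), $\varrho\mathcal Q$
increases from $0$ on $(0,\theta_0)$ and decreases afterwards. If $\theta_1<\Theta$, then
$\mathcal Q=qh^2>0$ at $\theta_1$. If $\theta_1=\Theta$ and $\mathcal Q\le0$ somewhere, then
$(y/h)'=K\mathcal Q/h^2\le-c/\varrho_0$ near $\Theta$. Since
$(y/h)^{\textstyle\cdot}=(y/h)^2-(q-\beta)y/h+q$ is positive for very negative $y/h$, this is
impossible. Thus $\mathcal Q>0$. For $\theta\ge\pi/2$ and $\Phi\le0$ we have
$\Psi\ge vY>0$. This proves (ii).

If $\theta<\pi/2$ and $h\ge0$, then (i) gives $Y>r/2$, i.e., $r>\frac n2\cos^2\theta$.
Since $q>r-b$, (iii) follows.
\end{proof}

Let $\mathcal A:=\{\Gamma>0;\ \theta_1<\Theta(\Gamma)\}$. The zero $\theta_1$ of $y$ is simple.
Hence $\mathcal A$ is open and $q_1:=q(\theta_1)$ is smooth on $\mathcal A$.

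\begin{lemma}\label{mono}
$dq_1/d\gamma>0$ on $\mathcal A$. If $\Gamma_0\in\mathcal A$, then
$[\Gamma_0,\infty)\subset\mathcal A$.
\end{lemma}
\begin{proof}
Since $g>0$, we can use $q$ as a coordinate on $I$. Let $\delta$ be the derivative in $\gamma$
at fixed $q$. Because $\partial_\gamma\log q=-2v$, we have
$\delta=\partial_\gamma-(v/g)\,d/dt$ and
\[
\phi:=\delta t=-h-\frac vg=\frac\Phi g,\qquad \dot\phi=\frac\Psi{g^2}.
\]
By Lemma~\ref{gpos}, $\dot\phi>0$ wherever $\phi\le0$. Also $\phi<0$ on $(0,\theta_0]$.
Therefore $\phi-\phi(\theta_0)$ is negative on $(0,\theta_0)$ and positive on
$(\theta_0,\theta_1]$.

Every function $f$ satisfies $\frac d{dt}\delta f=\delta\dot f+\dot\phi\dot f$, and $\delta$
annihilates the coefficients of (\ref{lin}). Hence $\mathcal Z:=h\,\delta y-y\,\delta h$
satisfies $\frac d{dt}(\varrho\mathcal Z)=\dot\phi\,\varrho\mathcal Q$. As $\theta\downarrow0$,
$\phi$ and $\mathcal Z$ are bounded and $\varrho\mathcal Q\to0$. Integrating by parts, we have
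\[
(\varrho\mathcal Z)(\theta_1)=(\phi(\theta_1)-\phi(\theta_0))(\varrho\mathcal Q)(\theta_1)
-\int_I(\phi-\phi(\theta_0))\,d(\varrho\mathcal Q)>0,
\]
because $d(\varrho\mathcal Q)$ has the sign of $h$ by (\ref{Q}). At $\theta_1$ we have $y=0$
and $h<0$. Thus $\delta y<0$ and $\partial y/\partial q=-h/(2g)>0$, which gives
$dq_1/d\gamma>0$.

Suppose that $[\Gamma_0,\Gamma_1)\subset\mathcal A$. As $\Gamma\uparrow\Gamma_1$, $q_1$ is
bounded away from $0$, so $\theta_1$ stays away from $\Theta(\Gamma_1)$. It also stays away
from $0$. Hence $\Gamma_1\in\mathcal A$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{crit}
If $p>\pJL$ and $m^*=1$, then $\Theta(\Gamma)$ is strictly decreasing.
\end{lemma}
\begin{proof}
Fix $\bar\lambda\in(\lambda_-,\lambda_+)$. For a regular solution, $R:=y/h$ satisfies $R(0)=1$
and
\[
\dot R=(R-\lambda_-)(R-\lambda_+)+(q_*-q)(R-1).
\]
By Lemma~\ref{gpos}~(iii) there is $\bar\theta>0$, independent of $\Gamma$, such that $R$
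cannot reach $\bar\lambda$ on $(0,\bar\theta]$. Thus $h>0$ and $1<R<\bar\lambda$ there.
Along a sequence $\Gamma\to\infty$, $h/h(\bar\theta)$ converges in $C^1_{loc}(0,\Theta^*)$ to
a solution of (\ref{L}) for $U^*$ with $1\le R\le\bar\lambda$ on $(0,\bar\theta]$. This limit
is the principal solution, since every independent solution has $R\to\lambda_+$ at $0$.

Suppose that $\mathcal A\ne\emptyset$. By Lemma~\ref{mono}, $q_1\ge c>0$ for large $\Gamma$,
and $\theta_1\ge\bar\theta$. In the limit we obtain a zero of $y$ in $(0,\Theta^*)$ for $U^*$.
This contradicts $m^*=1$. Therefore $\mathcal A=\emptyset$, and $U_\Gamma$ has exactly one
zero in $(0,\Theta(\Gamma))$ for every $\Gamma$. It follows that
$\Theta'(\Gamma)=-(U_\Gamma/U')(\Theta(\Gamma))\le0$. Since $\Theta(\Gamma)$ is analytic and
nonconstant, it is strictly decreasing.
\end{proof}

The next lemma uses the intersection number argument of \cite[Section~7]{KM19}.
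\begin{lemma}\label{sign}
$\Theta(\Gamma)-\Theta^*$ changes sign at least $m^*-1$ times.
\end{lemma}
\begin{proof}
Let $z(\Gamma)$ be the number of zeros of $U^*-U(\,\cdot\,,\Gamma)$ in
$(0,\min\{\Theta(\Gamma),\Theta^*\})$. These zeros are simple. Where
$\Theta(\Gamma)\ne\Theta^*$, $z$ is locally constant, and it is even exactly when
$\Theta(\Gamma)<\Theta^*$. The points where $\Theta(\Gamma)=\Theta^*$ are isolated, and $z$
changes by at most one across each of them. For small $\Gamma$ we have $z=1$.

The difference $U^*-U$ solves a linear equation whose potential converges to $p(U^*)^{p-1}$
locally uniformly as $\Gamma\to\infty$. For large $\Gamma$ its quadratic form is therefore
negative definite on a fixed $m^*$-dimensional subspace of $C_c^\infty(0,\Theta^*)$. Sturm's
theorem gives $z\ge m^*$, and the lemma follows.
\end{proof}

\section{Morse index of the singular solution}
In this section $U=U^*$. The positivity of $y$ on $(0,\theta_1)$ yields a comparison principle
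for $X$.

\begin{lemma}\label{comp}
Let $\psi(\xi)$ be a polynomial with nonnegative coefficients, $\psi(0)=2$ and
$\psi_\xi(0)<4j$. Let $\Pi:=(n-1+\beta\psi_\xi)\psi-\Delta\psi$. Assume that
\begin{equation}\label{Pi}
\Pi\ge0\quad\textrm{and}\quad \xi\Pi_\xi+\frac\Pi{1-\xi}\ge q_*(1-\xi)(4+\psi_\xi)
\quad\textrm{for}\ \ 0<\xi<1.
\end{equation}
Then, on $I$, $X-\psi$ is increasing and
\begin{equation}\label{Wpsi}
W\le q_*\frac{1-\xi}\xi\exp\left(-\int_0^\xi\frac{\psi(s)-2}{2s(1-s)}\,ds\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $f:=X-\psi$. By (\ref{exp}), $f(0)=0$ and $f'>0$ near $0$. Consider an interval
$(0,\theta')\subset I$ on which $f'>0$. There $X\ge\psi$, and (\ref{Wpsi}) follows by
integrating $(\log W)_\xi=-X/(2\xi(1-\xi))$. Differentiating (\ref{XV}), we find
$\mathcal LX=(n-1)X+2W\cos\theta$. Hence
\[
\frac{\mathcal Lf}W=\frac\Pi W+\frac{(n-1+\beta\psi_\xi)f}W+2-4\xi-\psi .
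\]
The second term is increasing. Using $X\ge2$, $W\le q_*(1-\xi)/\xi$ and (\ref{Pi}), we have
\[
W\left(\frac{\mathcal Lf}W\right)_\xi\ge\Pi_\xi+\frac\Pi{\xi(1-\xi)}-W(4+\psi_\xi)\ge0 .
\]
Let $P:=\varrho_0f'$ and $P_0:=-\varrho_0h'>0$. The Wronskian $(P'P_0-PP_0')/(\varrho_0W)$
tends to $0$ as $\theta\downarrow0$, and its derivative is $P_0(\mathcal Lf/W)'\ge0$. Thus
$P/P_0$ is nondecreasing. Consequently $f'$ cannot vanish in $(0,\theta_1)$.
\end{proof}

For $\psi=2+c\xi$ with $0\le c<4j$, the function $\Pi$ is nondecreasing and
$\Pi(0)-q_*(4+c)=4\beta-c(n-3\beta)>0$. Hence (\ref{Pi}) holds. Letting $c\uparrow4j$, we obtain
\begin{equation}\label{basic}
X'\ge0,\qquad X\ge2+4j\xi,\qquad W\le q_*\frac{1-\xi}\xi\qquad\textrm{on}\ I.
\end{equation}

\begin{lemma}\label{JL}
If $p=\pJL$, then $m^*\ge2$.
\end{lemma}
\begin{proof}
Let $\lambda:=\lambda_\pm=(1+\sqrt n)/2>2$. Then $q_*=\lambda^2$, $\beta=\lambda(\lambda-2)$
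and $n-1=4\lambda(\lambda-1)$. Suppose that $m^*=1$, so that $I=(0,\Theta^*)$. Since $g>0$,
$u:=q_*-q$ increases from $0$ to $\lambda^2$.

First we bound $Y$. By (\ref{XV}) and $X'\ge0$ we have $q\ge(n-1)(1-2\xi)/X-\beta$. Together
with $4j\xi\le X-2$, this gives
\[
u\le\frac{n-1}{2X}(X-2+4\xi)\le\frac{(n-1)(n-2\beta)}{2\beta}\left(1-\frac2X\right).
\]
Therefore
\[
Y\le\frac n4\cdot\frac2X\le\frac n4-\frac{\eta u}2,\qquad
\eta:=\frac\beta{n-1}=\frac{\lambda-2}{4(\lambda-1)}.
\]

Next we bound $\dot u=2gq$. By (\ref{gdot}),
\[
\ddot u<(1-\eta)(\lambda^2-u)u-(2\lambda-1-u)\dot u .
\]
At a point where $\dot u=\lambda u/2$ and $u\le\lambda$, it follows that
\[
\ddot u-\frac\lambda2\dot u
<u\left\{(1-\eta)(\lambda^2-u)-\frac\lambda2\left(\frac52\lambda-1-u\right)\right\}
=-u\left(\frac\lambda2-1+\eta\right)(\lambda-u)\le0 .
\]
Since $\dot u/u\to1<\lambda/2$ as $\theta\downarrow0$, we conclude that $\dot u<\lambda u/2$ as
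long as $u\le\lambda$.

Finally, (\ref{Ric}) reads $\dot T=-(1-\lambda T)^2-uT(1-T)$. We compare $T$ with
\[
\bar T(u):=\frac{\lambda^2-(3\lambda-2)u}{\lambda^2(\lambda-u)},\qquad
\bar T_u=-\frac{2(\lambda-1)}{\lambda(\lambda-u)^2},\qquad 0<u<\lambda .
\]
Near $u=0$ we have $T=\lambda^{-1}-(\lambda-1)\lambda^{-2}u+O(u^2)<\bar T$, because
$\lambda>2$. At a point where $T=\bar T$,
\[
\dot T=-\frac{(\lambda-1)u}{(\lambda-u)^2}
\left(1+\frac{(3\lambda-2)(\lambda-2)u^2}{\lambda^4}\right)
<\frac{\lambda u}2\bar T_u<\bar T_u\dot u .
\]
Hence $T<\bar T$ for $0<u<\lambda$, and $T\to-\infty$ as $u\uparrow\lambda<\lambda^2$. This
contradicts $y>0$.
\end{proof}

For large $p$ we compare with an explicit Hardy-type potential, as in \cite{GW11}.
\begin{lemma}\label{largep}
If (\ref{explicit}) holds, then $m^*=1$. If $N=11$ and $p$ is large, then $m^*=1$.
\end{lemma}
\begin{proof}
Suppose that $\theta_1<\Theta^*$. In both cases $p>\pJL$, since the left-hand side of
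(\ref{explicit}) is $(1+\beta)q_*$, which equals $(n-1)^2/16$ at $p=\pJL$. Let
$\mathcal V\ge0$ be a potential on $(0,\pi)$ such that $(1+\beta)W\le\mathcal V$ on $I$. We
define two radial functions on $\bbS^N$. Let $f_1:=Uh$ on $(0,\theta_0)$ and $f_1:=0$
elsewhere. Let $f_2$ be $0$ on $(0,\theta_0)$, $h$ on $[\theta_0,\theta_1]$, and $h(\theta_1)$
on $(\theta_1,\pi)$. Both belong to $H^1(\bbS^N)$, because $\beta+\lambda_-<(n-1)/4$. We have
$pU^{p-1}=(1+\beta)W$, and by (\ref{L}),
\[
\int_{\theta_0}^{\theta_1}(h'^2-Wh^2)\sin^n\theta\,d\theta
=-2\beta\int_{\theta_0}^{\theta_1}Khh'\sin^n\theta\,d\theta\le0 .
\]
Thus the quadratic form of $-\Delta-\mathcal V$ is nonpositive on the span of $f_1$ and $f_2$,
and the second radial eigenvalue of this operator is nonpositive. We derive a contradiction
by choosing $\mathcal V$.

Let $c=\alpha(\frac{n-1}2-\alpha)$ with $0<\alpha<\frac{n-1}4$. The radial eigenfunctions
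$e_i$, $i\ge0$, of $\mathcal H_c:=-\Delta-c(1-\xi)/\xi$ are $\xi^{-\alpha}$ times Jacobi
polynomials of degree $i$. We normalize them in $L^2$. The eigenvalues are
$(i-\alpha)(i-\alpha+n)+c$, and the second one is $N-\alpha(N+4)/2$. For $c=(1+\beta)q_*$ it
is positive exactly when (\ref{explicit}) holds. In view of (\ref{basic}), the first assertion
follows.

Let $N=11$. Then $q_*<9/2$. We take $\psi=2+\xi^2+\xi^3$, for which
\[
\Pi=18-13\xi+\tfrac{21}2\xi^2+48\xi^3+\beta\psi\psi_\xi>0 .
\]
The two sides of the second inequality in (\ref{Pi}) are at least $18-8\xi+21\xi^2$ and at
most $18-9\xi+\frac92\xi^2$, respectively. So Lemma~\ref{comp} applies. The integral in
(\ref{Wpsi}) is at least $\frac14\xi^2+\frac13\xi^3+\frac14\xi^4\ge x+x^2\ge-\log(1-x)$, where
$x:=\frac14\xi^2(1+\xi)\le\frac12$. Hence
\[
W\le\mathcal V_0:=\frac92\cdot\frac{1-\xi}\xi-d\quad\textrm{on}\ I,\qquad
d:=\frac98\xi(1-\xi^2)\in\left[0,\frac12\right],
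\]
and $\mathcal V_0\ge0$. For $c=9/2$ we have $\alpha=3/2$. The second and third eigenvalues of
$\mathcal H_c$ are $-1/4$ and $39/4$, and $e_1$ is a multiple of
$\xi^{-3/2}(\xi-\frac5{16})$. The volume element is proportional to $(\xi(1-\xi))^{9/2}d\xi$.
Evaluating Beta integrals, we find
\[
\int\xi e_1^2=\frac{31}{80},\qquad \int\xi^3e_1^2=\frac{903}{7040},\qquad
\int de_1^2=\frac98\cdot\frac{365}{1408}>0.29 .
\]
For $f\perp e_0$, the Cauchy-Schwarz inequality gives
\[
\langle(\mathcal H_c+d)f,f\rangle\ge\int\left(\tfrac{39}4+d\right)f^2-10\langle f,e_1\rangle^2
\ge\left(1-10\int\frac{e_1^2}{\frac{39}4+d}\right)\int\left(\tfrac{39}4+d\right)f^2,
\]
and $10\int e_1^2/(\frac{39}4+d)\le\frac{40}{39}(1-\frac4{41}\int de_1^2)<1$. Thus the second
eigenvalue of $-\Delta-\mathcal V_0$ is positive. Since $9/2<(n-1)^2/16$, the potential is
subcritical for Hardy's inequality. The same therefore holds for
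$\mathcal V=(1+\beta)\mathcal V_0$ when $\beta$ is small.
\end{proof}

\section{Finitely many turning points}
\begin{lemma}\label{finite}
The asymptotic formula in Theorem~\ref{A}~(i) holds, and $\Theta'(\Gamma)\neq0$ for large
$\Gamma$.
\end{lemma}
\begin{proof}
Let $Z$ be the difference between $(X,V)$ and its value for $U^*$ at the same $\xi$. By
(\ref{XV}),
\[
\xi Z_\xi=AZ+f(\xi,Z),\qquad |f|\le C(|\xi|+|Z|)|Z|,
\]
where $f$ is holomorphic near $0$ and $A$ has the eigenvalues $-\lambda_\pm<-1$. We choose a
norm on $\mathbb C^2$ and small $\xi_0,\delta_0>0$ with the following property: As long as
$|\xi|\le\xi_0$ and $|Z|\le\delta_0$, the product $|\xi||Z|$ does not increase when $\xi$
moves outward along a ray.

As a function of $s=W(0)\xi$, the quotient $W/W(0)$ solves an initial value problem which is
analytic in $1/W(0)$, and which is the Euclidean problem for $1/W(0)=0$. By
Proposition~\ref{KM}~(iv) we can fix a large $s_0$ and decrease $\xi_0$ so that the value of
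$Z$ at $\xi=\mu:=s_0/W(0)$ is a holomorphic function of $\mu$ on $|\mu|\le\xi_0$, with norm
less than $\delta_0$. The number $\Theta-\Theta^*$ is an analytic function of $Z(\xi_0)$ near
$0$. We write it as $\mathcal F(\zeta)$, where
$\zeta:=\log(\xi_0/\mu)=(p-1)\log\Gamma+\textrm{const}$. Let $Z(\tau,\mu)$ denote the solution
at $\xi=\mu e^\tau$.

\emph{Step 1. For large $C$, $\mathcal F$ has a bounded holomorphic extension to
$\Omega:=\{x+ix';\ x>C,\ |x'|<x^2\}$.}
For $\zeta=x+ix'$ we continue $Z(\tau,\xi_0e^{-\zeta})$ along the polygonal path with vertices
$0$, $x/2$, $x/2+ix'$, $\zeta$. At the end of the first segment, $|\xi|+|Z|\le Ce^{-x/2}$.
The second segment has length less than $x^2$, and $\|e^{isA}\|\le C(1+|s|)$ for real $s$,
because the eigenvalues are real. Gronwall's inequality gives $|Z|\le Cx^2e^{-x/2}$ on it.
On the third segment $|Z|$ decreases. This proves Step~1.

\emph{Step 2. Asymptotic expansion.}
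Let $\mathcal E$ be the algebra of functions on a half-line which are, for every $L$, a finite
sum of terms $c\tau^ie^{-\nu\tau}$ with real $\nu$, plus $O(e^{-L\tau})$. Let $A_0$ be a matrix
with real spectrum. The solutions of $z_\tau=(A_0+B(\tau))z+R(\tau)$ belong to $\mathcal E$
whenever $B$ and $R$ do and $B=O(e^{-c\tau})$, $c>0$. So do the exponentially decaying
solutions of an analytic autonomous system $z_\tau=A_0z+O(|z|^2)$. In both cases, inserting an
expansion with error $O(e^{-L\tau})$ into the variation of constants formula improves $L$ by a
fixed amount.

For real $\tau\ge0$, $Z(\tau,\mu)$ is holomorphic in $|\mu|<\xi_0e^{-\tau}$ and bounded by
$\delta_0e^{-\tau}$. Its Taylor coefficients in $\mu$ successively solve equations of the two
types above, so they belong to $\mathcal E$. By Cauchy's estimate,
$Z_{1/2}(\zeta):=Z(\zeta/2,\xi_0e^{-\zeta})$ belongs to $\mathcal E$, and it is
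$O(e^{-\zeta/2})$.

Let $G(\tau,z)$ be the value of $\Theta-\Theta^*$ for the solution with $Z=z$ at
$\xi=\xi_0e^{-\tau}$. It is holomorphic and bounded for $z$ in a fixed ball, and
\[
G_\tau=G_z\cdot\left(Az+f(\xi_0e^{-\tau},z)\right).
\]
Its Taylor coefficients in $z$ up to any given degree solve a closed linear system whose
matrix is analytic in $e^{-\tau}$. The limit matrix is block triangular, and its eigenvalues
are sums of the real numbers $-\lambda_\pm$. Hence these coefficients belong to $\mathcal E$.
Consequently $\mathcal F(\zeta)=G(\zeta/2,Z_{1/2}(\zeta))$ belongs to $\mathcal E$.

\emph{Step 3. The expansion is not zero.}
By the Phragm\'en-Lindel\"of theorem, a bounded holomorphic function on ${\rm Re}\,z>0$
vanishes identically if it decays faster than every exponential on the real axis; see
\cite{I91}. For large $C'$ the map $z\mapsto z+C'\sqrt{1+z}$ sends this half-plane into
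$\Omega$. If the expansion were zero, we would have $\Theta(\Gamma)\equiv\Theta^*$ by
analyticity, contrary to Proposition~\ref{KM}~(i). Thus
$\mathcal F\sim c\zeta^ie^{-\nu\zeta}$ with $c\neq0$ and $\nu>0$.

By Step~1, $\mathcal F''$ is bounded on the real axis. By interpolation, a remainder
$O(e^{-L\zeta})$ has derivative $O(e^{-L\zeta/2})$. Hence
$\mathcal F'\sim-\nu c\zeta^ie^{-\nu\zeta}$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{KM}~(i) and Lemma~\ref{finite}, the zeros of the analytic function
$\Theta'(\Gamma)$ lie in a compact interval. This gives (i). Since $\Theta(\Gamma)\to\Theta^*$,
each sign change is followed by a turning point before the next one, and (ii) follows from
Lemma~\ref{sign}. In (iii), (a) implies (b) by Lemmas~\ref{crit} and \ref{JL}, (b) clearly
implies (c), and (c) implies (a) by (ii). The function $U^*$ depends continuously on $p$, so
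$m^*\ge2$ is an open condition. Hence (iv) follows from Lemma~\ref{JL}. For $N\ge12$,
(\ref{explicit}) holds for large $p$, because $N^3-10N^2-16N+32>0$. Thus (v) follows from
Lemma~\ref{largep}.
\end{proof}

\section{Asymptotic behavior of the Morse index as $N\to\infty$}
In the rest of the paper $U=U^*$. We consider sequences with
\[
N\to\infty,\qquad \frac{2\beta}n\to\sigma\in\left[0,\frac12\right],
\]
so that $N(p-1)\to2/\sigma$. Let $E:=Y/q$ and $\Lambda:=g-\frac12$. By (\ref{sys}) and
(\ref{gdot}),
\begin{equation}\label{ELam}
\dot E=E\left(1-\frac{2r}n\right),\qquad
\dot\Lambda=q(E-1-\Lambda)+\Lambda(\beta-\Lambda).
\end{equation}
On $I$ we have $g>0$. Hence $q$ decreases, $r<n/2$, and $E$ increases there.

\begin{lemma}\label{fast}
For each $c\in(0,1]$ there is $C>0$, independent of $N$ and $p$, with the following property:
If $\beta\ge1/2$, $q_*>q_2:=\beta+C\sqrt\beta$ and $m^*\ge2$, then there is a point of $I$
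where $q=q_2$ and $E<1+c$.
\end{lemma}
\begin{proof}
Suppose not. Then $E\ge1+c$ at all points of $I$ where $q\le q_2$. At such points (\ref{ELam})
shows that $\Lambda$ cannot cross $c/2$ downward. If in addition $\Lambda\le c/2$ and $q\ge b$,
then $\dot\Lambda\ge cq/2$ and $|\dot q|\le2q$. Since $\Lambda>-1/2$, we see for large $C$ that
$2g\ge1+c$ wherever $q\le q_2-4/c$.

Let $s:=1/(1+c/2)$, $q_0:=\beta+1/s$ and $\underline T:=s(1-q_0/q)$. At a point where
$T=\underline T$, (\ref{Ric}) gives
\[
q\frac d{dt}(T-\underline T)=(2gs-1)q_0+s(1-s)(q-q_0)^2 .
\]
This is positive if $2g\ge1+c$. It is also positive if $q\ge q_2-4/c$ and $C$ is large. The
same calculation with $q=q_*$ and $g=0$ shows that $\underline T$ initially lies between
$1/\lambda_+$ and $1/\lambda_-$, while $T$ starts at $1/\lambda_-$. Hence $T>\underline T$ on
$(0,\theta_1)$. But $m^*\ge2$ implies $T\to-\infty$ at $\theta_1<\Theta^*$, a contradiction.
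\end{proof}

\begin{lemma}\label{below}
If $\sigma<7/16$, then $m^*=1$ for large $N$.
\end{lemma}
\begin{proof}
Suppose that $m^*\ge2$ along a subsequence. For large $N$, (\ref{explicit}) holds whenever
$\beta\le1/2$. So we may assume $\beta\ge1/2$. We apply Lemma~\ref{fast} with $c\to0$ slowly
and translate $t$. We then have
\[
\beta\le q(0)=\beta+o(n),\qquad E\le1+o(1)\quad\textrm{for}\ t\le0 .
\]
By (\ref{basic}), $E=n/V\ge\frac12(1-\xi)^{-2}$. Hence $E\ge1/2$ and $\cos\theta\ge2/5$ for
$t\le0$, and $r^2=nEq\cos^2\theta\ge\frac2{25}nq$. Since $r<b+q\le3q$, both $q$ and $r$ are
comparable to $n$ for $t\le0$. In particular, $\sigma>0$.

Let $a:=r/\sqrt{\beta q}$. By (\ref{sys}), $\dot a/a=\frac12-Eq/r$, which is bounded for
$t\le0$. Along a subsequence, $a$ and $E$ converge locally uniformly on $(-\infty,0]$, and the
monotone functions $q/\beta$ converge pointwise to some $\hat q\ge1$. Since
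$\int_{-\infty}^0g\,dt=\frac12\log(q_*/q(0))$ is bounded, $r/\beta\to1+\hat q$ in $L^1_{loc}$.
For $t<0$ the limits therefore satisfy
\[
a=\hat q^{1/2}+\hat q^{-1/2},\qquad
\frac{\dot a}a=\frac12-\frac{E\hat q}{1+\hat q},\qquad
\frac{\dot E}E=1-\sigma(1+\hat q).
\]
The inequality $r<b+q$ at $t=0$ gives $a(0)\le2$. Thus $a(0)=2$ and $\hat q\to1$ as
$t\uparrow0$. Since $a\ge2$ and $E(0)\le1$, the second equation forces $E(0)=1$.

Let $\tau:=-t$ and $x(\tau):=\hat q-1$. As $\tau\downarrow0$, we have
$1-E=(1-2\sigma+o(1))\tau$ and $\log(a/2)=(1+o(1))x^2/8$. Hence
\[
(1+o(1))x(\tau)^2=\int_0^\tau\left\{(2+o(1))x(s)-(4(1-2\sigma)+o(1))s\right\}ds .
\]
Since $x$ is nondecreasing, $l:=\limsup_{\tau\downarrow0}x/\tau$ is finite, and
$l^2\le l-2(1-2\sigma)$. This requires $8(1-2\sigma)\le1$, contrary to $\sigma<7/16$.
\end{proof}

\begin{lemma}\label{above}
If $7/16<\sigma\le1/2$, then $\liminf m^*\ge2/(1-\sqrt{16\sigma-7})$.
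\end{lemma}
\begin{proof}
Eliminating $Y$ from (\ref{sys}) and (\ref{gdot}), we obtain
$\ddot g+B\dot g=\mathcal P(q,g)$, where $B:=q-\beta-2+4g+2r/n$ and
\[
\mathcal P:=gq(1+2g)+\left(\frac2n(q_*-q+g)-2g\right)
\left(\frac{b+q}2+g(q-\beta-1+g)\right).
\]
As a function of $\hat q=q/\beta$ and $g$, $\mathcal P/\beta$ converges in $C^1_{loc}$ to
\[
P(\hat q,g):=2g^2-g+(1-\sigma(1+\hat q))\left(\frac{1+\hat q}2+g(\hat q-1)\right).
\]
For $\hat q\ge1$ and $0\le g\le1/4$ we have
$P_{\hat q}\le-\sigma+\frac34(1-2\sigma)<0$. The smaller zero of
$P_0(g):=P(1,g)=2g^2-g+1-2\sigma$ is $g_0:=(1-\sqrt{16\sigma-7})/4$.

Let $N$ be large. As long as $0<g\le1/4$ and $q\ge\beta+\sqrt\beta$, the energy
$\frac12\dot g^2-\int_0^g\mathcal P(q,g')\,dg'$ has the derivative
$-B\dot g^2+2gq\int_0^g\mathcal P_q\,dg'<0$. It tends to $0$ as $t\to-\infty$. Therefore $g$
cannot reach $0$ in this region, and
\begin{equation}\label{energy}
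\frac{\dot g^2}{2\beta}\le\int_0^g(P_0(g')+o(1))\,dg' .
\end{equation}
We use the variables $s:=\sqrt\beta\,(t-t_N)$ and $D:=(q-\beta)/\sqrt\beta$, where $t_N$ will
be chosen below. On bounded sets, the equations for $D$, $g$ and $h$ converge to
\begin{equation}\label{limit}
D_s=-2g,\qquad g_{ss}+Dg_s=P_0(g),\qquad h_{ss}+Dh_s+h=0 .
\end{equation}

Let $\sigma=1/2$. Then $P_0=2g^2-g$. By (\ref{energy}) and continuity, $g$ and $g_s$ tend to
$0$ uniformly as long as $D\ge1$. Since $q_*\ge\beta+2\sqrt\beta$, we can take for $t_N$ the
first time when $D=1$. The limit is $g\equiv0$, $D\equiv1$. The last equation of (\ref{limit})
is then oscillatory, so $m^*\to\infty$.

Let $\sigma<1/2$, and let $t_N$ be the first time when $D=3$. Fix $g_1\in(g_0,1/4)$. Since
$P_0(g_1)<0$ and $P_0'\ge-1$, we have $\mathcal P<\beta(g_1-g)$ for $0\le g\le g_1$ and
$\beta\le q\le q_*$. At a time $t\le t_N$ when $\dot g=\sqrt\beta(g_1-g)\ge0$, we have
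$B\ge2\sqrt\beta$, and hence
\[
\ddot g+\sqrt\beta\,\dot g=\mathcal P-(B-\sqrt\beta)\sqrt\beta\,(g_1-g)<0 .
\]
Thus $\dot g<\sqrt\beta(g_1-g)$ and $g<g_1$ for $t\le t_N$. Since $g_1$ is arbitrary, a
subsequence converges to a solution of (\ref{limit}) such that $0\le g\le g_0$, $|g_s|\le C$
and $3\le D\le3+|s|$ for $s\le0$. Because $P_0(g)\ge0$,
\[
g_s(s)=\int_{-\infty}^s\exp\left(-\int_{s'}^sD\right)P_0(g(s'))\,ds'\ge0 .
\]
If $g(s_1)<g_0$ for some $s_1\le0$, this formula gives $g_s\ge c/(1+|s|)$ for $s\le s_1$,
which contradicts $g\ge0$. Hence $g\equiv g_0$ and $D=3-2g_0s$ for $s\le0$, and by uniqueness
for all $s\in\R$. The convergence is locally uniform on $\R$.

The operator $-\partial_s^2-D\partial_s$ is now a Hermite operator with the eigenvalues
$2g_0i$, $i\ge0$. At least $1/(2g_0)$ of them are less than $1$. So
$\int(h_s^2-h^2)e^{\int D}ds$ is negative definite on a subspace of $C_c^\infty(\R)$ of
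dimension at least $1/(2g_0)$. This form is the limit of positive multiples of
$\int(\dot h^2-qh^2)\varrho\,dt$, and the lemma follows.
\end{proof}

\section{Uniqueness of the critical exponent}
We prove an analogue of Lemma~\ref{mono} in which $\beta$ replaces $\gamma$. Now (\ref{lin})
depends on the parameter explicitly. We compensate for this by varying $q$ at the rate $Fq$,
where $F$ is the solution of
\[
\dot F=2-(q+\beta)F
\]
that is bounded as $t\to-\infty$. It is analytic at $\xi=0$, and $0<F\le2/\beta$. We put
$k:=2\beta+\frac12$ and
\[
H:=\frac12+2(r-q)-bFr,\qquad
M:=Y\left\{\frac d{dt}\left(\frac HY\right)+\frac F2+\frac{4-kF}n\right\}.
\]

\begin{lemma}\label{Mpos}
There are $\delta_1>0$ and $N_1$ such that, if $N\ge N_1$ and
$|2\beta/n-7/16|\le\delta_1$, then $\theta_1<\pi/2$ and $M>0$ on $I$.
\end{lemma}
\begin{proof}
It suffices to prove the conclusion for large $N$ along a sequence with $\beta/n\to7/32$. By
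(\ref{basic}), $K\ge X\ge2$ and $Y\le n/4$ on $I$. At the points of $I$ where
$\cos\theta\le\beta/n$, we have $r\le\beta/2$ and $K'\ge\beta K^2/2$. These points therefore
fill an interval of length at most $1/\beta$. Hence $\cos\theta\ge1/5$ on $I$, and
$\e\le Y\le25r^2/n$.

Let $\vartheta:=1-2/n$, $L:=3q+\beta-\frac32r$ and $J:=2\vartheta-(b+\frac12-\frac kn)F$.
From (\ref{sys}) and $\Lambda=\beta+q-r$ we obtain successively
\begin{align}
\dot H&=-(r+2\Lambda)H+L-(2-bF)Y,\nonumber\\
M&=L-\vartheta rH-YJ,\label{M}\\
\dot M&=-\left(r+3\Lambda+\frac{2r}n\right)M+\mathcal R,\nonumber
\end{align}
where
\[
\mathcal R:=3\Lambda^2+(3+2\vartheta H)\e+\frac{3r^2}n-3q+\frac{4rL}n .
\]
At $\xi=0$ we have $F=4/(n-1)$, and so $M>0$. Suppose that $M$ has a first zero in $I$. At
that point $\mathcal R\le0$. Since $L=O(n)$ and $J=O(1)$, (\ref{M}) gives $rH=O(n)$, and hence
$H\e=O(n)$. Thus $\mathcal R\ge3\Lambda^2-Cn$, and $\Lambda=O(\sqrt n)$.

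Let $\hat q:=q/\beta$. Up to errors $o(1)$, we now have $r/\beta=1+\hat q$ and
$L/\beta=(3\hat q-1)/2$. In particular $H=O(1)$. The definition of $H$ then gives
$bF=2/(1+\hat q)+o(1)$, so $J=2\hat q/(1+\hat q)+o(1)$. By (\ref{M}) and
$Y/\beta\le8/7+o(1)$,
\[
H=\frac{3\hat q-1}{2(1+\hat q)}-\frac{2\hat q}{(1+\hat q)^2}\frac Y\beta+o(1)
\ge-\frac12-\frac47+o(1).
\]
Therefore $3+2\vartheta H>0$, and
\[
\frac{\mathcal R}\beta\ge\frac7{32}\left(3(1+\hat q)^2+2(1+\hat q)(3\hat q-1)\right)
-3\hat q+o(1)=\frac{63\hat q^2-26\hat q+7}{32}+o(1)>0 .
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{monobeta}
Suppose that $p>\pJL$, $\theta_1<\min\{\Theta^*,\pi/2\}$ and $M>0$ on $I$. Then
$q_1=q(\theta_1)$ satisfies $dq_1/d\beta>0$.
\end{lemma}
\begin{proof}
Let $\delta:=\partial_\beta+\chi\,d/dt$, where $\chi$ is determined by $\delta q=Fq$. With
$\eta:=\frac d{dt}\delta t$, every function $f$ satisfies
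$\frac d{dt}\delta f=\delta\dot f+\eta\dot f$. We define $\omega$ and $\varphi$ by
\[
\delta r=2+\frac F2(r-k)+\omega,\qquad \delta Y=FY+H+\frac{2r}n\omega+\e\varphi .
\]
We apply $\delta$ to the three equations in (\ref{sys}) and use $\delta g=1+Fq-\delta r$. They
give, in this order,
\[
\eta=-\frac F2+\frac\omega g,\qquad
\frac d{dt}(g\omega)=\kappa g\omega-\e g\varphi,\qquad
\dot\varphi=\frac\omega g-\frac M\e .
\]
By (\ref{PsiPhi}), the pair $(\Psi,\phi)$ with $\phi:=\Phi/g$ solves the homogeneous system
corresponding to $(g\omega,\varphi)$. Moreover $\Psi>0$ on $I$ by Lemma~\ref{gpos}. The
Wronskian $\mathcal D:=g\omega\phi-\Psi\varphi$ satisfies
\[
\frac d{dt}\left(\frac{\varrho\mathcal D}Y\right)=\frac{\varrho\Psi M}{\e Y}>0,\qquad
\frac d{dt}\left(\frac{g\omega}\Psi\right)=\frac{\e g\mathcal D}{\Psi^2}.
\]
As $\xi\downarrow0$, we have $\chi=O(\xi^{-1})$, $\omega=O(1)$, $\varphi=O(\xi^{-1})$ and
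$\phi=O(\xi^{-1-\lambda_-})$. By (\ref{north}), $\Psi\asymp\xi^{1-\lambda_-}$. Hence
$\varrho\mathcal D/Y\to0$ and $g\omega/\Psi\to0$. It follows that $\mathcal D>0$ and $\omega>0$
on $I$.

Let $\mathcal Z:=h\,\delta y-y\,\delta h$. Applying $\delta$ to (\ref{lin}), we have
\[
\frac d{dt}(\varrho\mathcal Z)=\varrho\left(Fqh(h-y)+hy+\eta\mathcal Q\right).
\]
Since $\frac d{dt}(\varrho hy)=\varrho(qh^2-y^2)$, the equation for $F$ turns this into
\[
\frac d{dt}\left\{\varrho\left(\mathcal Z-\frac F2hy\right)\right\}
=\frac{\varrho\mathcal Q\omega}g>0 .
\]
The expression in braces is $O(\xi^{\lambda_+-\lambda_-})$ as $\xi\downarrow0$, because
$\mathcal Z=h^2\delta(y/h)$. Thus $\mathcal Z>0$ at $\theta_1$, i.e., $\delta y<0$ there.
Since $\partial y/\partial q>0$ at $\theta_1$, we obtain $dq_1/d\beta>Fq_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (ii) is Lemma~\ref{above} with $\sigma=2/\ell$, combined with Theorem~\ref{A}~(ii).

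We prove (i). Fix $\delta\in(0,\delta_1]$ with $\delta<1/16$, and let $N$ be large. By
Lemmas~\ref{below} and \ref{above}, $m^*=1$ if $2\beta/n\le7/16-\delta$, and $m^*\ge2$ if
$2\beta/n\ge7/16+\delta$ and $p\ge\pJL$. In the interval between these two ranges,
Lemmas~\ref{Mpos} and \ref{monobeta} show that $q_1$ is increasing on each component of the
open set $\{\beta;\ m^*\ge2\}$. As in the proof of Lemma~\ref{mono}, no component can have a
right endpoint in this interval. Hence there is $\beta_{\rm c}$ with
$|2\beta_{\rm c}/n-7/16|\le\delta$ such that $m^*=1$ exactly for $\beta\le\beta_{\rm c}$.
We put $\pc:=1+1/\beta_{\rm c}$. The characterization follows from Theorem~\ref{A}~(iii) when
$p\ge\pJL$, and from \cite[Theorem~A~(iv)]{KM19} when $\pS<p<\pJL$. Since $\delta$ is
arbitrary, $N(\pc-1)\to32/7$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Part (i) is \cite[Theorem~A~(iv)]{KM19}. In case (ii) we have $m^*\ge2$, so $\Theta(\Gamma)$
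takes values below $\Theta^*$. It tends to $\pi$ and to $\Theta^*$ at the two ends, so each
value between its minimum and $\Theta^*$ is taken at least twice. By Theorem~\ref{A}~(i),
$\Theta(\Gamma)$ consists of finitely many strictly monotone pieces. In case (iii),
$\Theta(\Gamma)$ is a decreasing bijection from $(0,\infty)$ onto $(\Theta^*,\pi)$.
\end{proof}

\end{document}
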